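# The matroidal characterization of network error control beyond linear codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prasad and Rajan proved that a network has a scalar linear β-error detecting code if and only if it is associated with a suitable representable matroid. We show that, up to a field extension, the same condition characterizes a much larger class of codes: those that are linear when no error occurs, but react to errors in an arbitrary nonlinear way. The proof gives an exact criterion for when an error-free linear solution can be protected against β errors. For vector codes the result holds up to a factor β+1 in rate, which is optimal for β=1.

We then show that the remaining hypothesis cannot be removed. Some networks with n messages have error-detecting codes of rate 1, although every polymatroid satisfying the Prasad–Rajan conditions has rate $O(n^{-1/4})$. For error correction, we prove that the largest possible advantage of nonlinear codes over vector linear codes is $\Theta(n)$.

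## 1. Setting and previous results

### Codes

A *network* is a finite acyclic directed multigraph with edge set $E$, a set $\mu$ of $n$ messages, and a set $T$ of sinks. Each message is generated at one node. A *demand* $(t,a)$ says that sink $t$ wants a message $a$ generated elsewhere. Demands are arbitrary. All edges have the same capacity, and any edge may be in error.

Let $\mathrm{In}(e)$ consist of the edges entering the tail of $e$ and the messages generated there. Let $E_t$ be the set of edges entering $t$. Number the edges so that those in $\mathrm{In}(e)$ precede $e$.

An $(\ell,m)$ *code* over a finite alphabet $\Sigma$ has messages in $\Sigma^\ell$, edge symbols in $\Sigma^m$, and a local function $f_e$ for each edge. Its rate is $\ell/m$. It is *scalar* if $\ell=m=1$. A *run* is any assignment $y=(y_s)_{s\in\mu\cup E}$ of messages and received symbols. Its error set is
$$\mathrm{err}(y)=\{e: y_e\ne f_e(y_{\mathrm{In}(e)})\}.$$
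Two runs are *confusable* if, for some demand $(t,a)$, they agree on $E_t$ but differ at $a$. A code is:

- *α-correcting* if no two runs with at most α errors each are confusable;
- *β-detecting* if no two runs with $|\mathrm{err}(y)\cup\mathrm{err}(y')|\le\beta$ are confusable;
- *weakly β-detecting* if no run with at most β errors is confusable with an error-free run.

The second term follows [1]. It means that sinks can decode when told a set of β edges containing the errors. The third only requires that a sink notice harmful errors. We assume $\beta\le|E|$.

A code over a field is *linear* if every $f_e$ is linear. For linear codes, subtracting runs shows that both kinds of detection are equivalent to the following condition, for every demand:
$$\text{no run with at most }\beta\text{ errors has }y_{E_t}=0\text{ and }y_a\ne0. \tag{1}$$
For linear codes, α-correcting is also equivalent to 2α-detecting.

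### Polymatroids

A polymatroid is a monotone submodular set function $h$ with $h(\emptyset)=0$. We define $h(A\mid B)$ and $I(A;B\mid C)$ as for entropy, and write $A\subseteq\mathrm{cl}(B)$ if $h(A\mid B)=0$. *Contracting* $B$ means passing to $h(\cdot\mid B)$. Sets are *independent* if their ranks add. The polymatroid is $\mathbb F$-*representable* if its elements can be assigned $\mathbb F$-subspaces so that $h$ is the dimension of their sum.

An $(\ell,m,\beta)$-*model* of a network is a polymatroid on elements $y_s$ $(s\in\mu\cup E)$ and $z_e$ $(e\in E)$ such that:

- **(A)** The $y_a$ $(a\in\mu)$ and the $z_e$ are jointly independent, with $h(y_a)=\ell$, $h(z_e)=m$ and $h(y_e)\le m$.
- **(B)** $y_e\in\mathrm{cl}(y_{\mathrm{In}(e)},z_e)$ and $z_e\in\mathrm{cl}(y_{\mathrm{In}(e)},y_e)$.
- **(C)** $y_a\in\mathrm{cl}(y_{E_t},z_{E\setminus F})$ for every demand $(t,a)$ and every $F\subseteq E$ with $|F|\le\beta$.

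A network is *matroidal β-error detecting* if it has a $(1,1,\beta)$-model that is a matroid.

This is the definition of [1], with two clarifications. First, the second half of (B) says that the error on $e$ really affects $y_e$. It is not displayed in their condition (B2), but their proof uses it and needs it. Second, they normalize every global encoding vector to be nonzero. We do not, but Theorem 1 preserves these vectors and so holds under either convention.

### Best previous results

The main theorem of Prasad and Rajan [1] is:

> A network has a scalar linear β-detecting code over $\mathbb F$ if and only if it is matroidal β-error detecting with an $\mathbb F$-representable matroid.

This extends the error-free correspondence of Dougherty, Freiling and Zeger [2] and Kim and Médard [3]. Later work treats vector linear codes without errors [4] and vector linear error-correcting index codes [5]. All these characterizations concern linear codes.

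For multicast, linear codes are optimal among all error-correcting codes [6, 7], also with several sources [8]. For general demands they are not, even without errors [9], and [1] adapts that example to error detection. Blasiak, Kleinberg and Lubetzky [10] obtained an error-free gap of $\Omega(n^\varepsilon)$ between nonlinear and vector linear rates, for some fixed $\varepsilon>0$, and raised the possibility of a gap $\Theta(n)$.

Nonlinear reactions to errors are known to help when capacities are unequal [11], when nodes are attacked [12], and when only some edges are vulnerable [13, 14]. For an individual nonlinear code, the correction and detection distances can differ [15, 16].

## 2. New results

Let $g(x)$ denote the error-free run with message vector $x$. Call a code over a finite field *linear at rest* if $g$ is linear. This places no restriction on what a node does with inputs that cannot occur in an error-free run. A node may vote, decode, raise an alarm, or switch to another code.

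A *linear solution* is a linear map $g$ from message vectors to runs such that $g_a(x)=x_a$, each $g_e$ is a linear function of $g_{\mathrm{In}(e)}$, and $x_a$ is a linear function of $g_{E_t}(x)$ for each demand. In the scalar case this is a representation of the error-free matroid of [2], which has rank $n$ and no error elements.

Let $L$ be the image of $g$, and let $L_S$ be its projection onto the coordinates $S$. A run $y$ is *regular at* $e$ if
$$y_{\mathrm{In}(e)\cup\{e\}}\in L_{\mathrm{In}(e)\cup\{e\}}.$$
In that case $e\notin\mathrm{err}(y)$ for every code with error-free map $g$.

For a scalar linear solution and a demand $(t,a)$, put
$$U=\{y: y_\mu=0,\ y_{E_t}\in L_{E_t}\}.$$
Define a linear form $\varphi$ on $U$ by $\varphi(y)=x_a$ whenever $y_{E_t}=g_{E_t}(x)$.

**Definition.** An *obstruction of size* $|F|$ consists of a demand, disjoint edge sets $F,W$, and vectors $y^*$ and $y^w$ $(w\in W)$ in $U$ such that:

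1. all these vectors are regular at every edge outside $F\cup W$;
2. $\varphi(y^*)=1$ and $\varphi(y^w)=0$;
3. $y^w_w=1$, and $y^w_e=0$ for $e<w$.

Here $F$ is the set of attacked edges. The edges in $W$ may react to the attack, but $y^w$ compensates for whatever $w$ sends. The definition depends on $g$ alone.

**Theorem 1.** Let $\mathbb F$ be a finite field and let $Q=|T|\binom{|E|}{\beta}$. Consider the following statements.

- (a) The network is matroidal β-error detecting with an $\mathbb F$-representable matroid.
- (b) It has a scalar linear β-detecting code over $\mathbb F$.
- (c) It has a scalar weakly β-detecting code over $\mathbb F$ that is linear at rest.
- (d) It has a scalar linear solution over $\mathbb F$ with no obstruction of size at most β.

Then (a) ⇔ (b) ⇒ (c) ⇒ (d). Moreover, (d) implies (a) and (b), with the same $g$, over every finite extension of $\mathbb F$ with more than $Q$ elements. In particular, all four statements are equivalent if $|\mathbb F|>Q$.

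The equivalence (a) ⇔ (b) is the theorem of [1]. The equivalence with (c) and (d) is new. The threshold $Q$ is the one known for multicast [7].

**Theorem 2 (vector codes).**

1. Suppose there is a weakly β-detecting $(\ell,m)$ code over $\mathbb F$ that is linear at rest. Then, over every sufficiently large finite extension of $\mathbb F$, there is a linear β-detecting $(\ell,(\beta+1)m)$ code, and hence a representable model with these parameters.
2. For all $\beta,k\ge1$, there is a network on which β-detecting codes that are linear at rest have rates approaching 1, while linear ones have rate at most $\frac12+\frac1{2k}$.

**Theorem 3 (linearity at rest cannot be dropped).** For every $\beta\ge1$ and every prime $k$, there is a multiple-unicast network with $n=k^4$ messages that has a scalar β-detecting code, although every $(\ell,m,\beta)$-model satisfies
$$\ell/m\le(\beta+4)\,n^{-1/4}.$$

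For $k>\beta+4$, this network is not matroidal β-error detecting with any matroid. Without errors, the entropies of any code satisfy the polymatroid form of the conditions in [2]. By contrast, no class of polymatroids makes (A)–(C) a characterization of all error-detecting codes, even up to a constant factor in rate.

**Theorem 4 (the optimal gap for correction).** Let $\alpha\ge1$ and $n\ge2$.

1. Some network with $n$ messages has a scalar α-correcting code that is linear at rest, while every 2α-detecting code, linear or not, has rate less than $4/n$. In particular, every linear α-correcting code has rate less than $4/n$.
2. If a network with $n$ messages has an α-correcting code of rate $\rho$, then it has a linear one of rate at least $\rho/n$.

Thus the worst-case gap lies between $n/4$ and $n$, already for one error. Theorem 4 does not settle the error-free question of [10].

## 3. Two standard lemmas

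The first lemma is the argument of [1], written for subspaces.

**Lemma 5.** A linear β-detecting $(\ell,m)$ code over $\mathbb F$ exists if and only if an $\mathbb F$-representable $(\ell,m,\beta)$-model exists.

*Proof.* Given local matrices $M_e$, take the spaces of linear forms on runs spanned by the coordinates of $y_s$ and of $z_e=y_e-M_ey_{\mathrm{In}(e)}$. Since $(y_\mu,z_E)$ is a coordinate system, (A) holds. Condition (B) is immediate, and (C) is equivalent to (1).

Conversely, let subspaces $Y_s,Z_e$ represent a model. Choose bases $y_a$ of $Y_a$ for $a\in\mu$, and $z_e$ of $Z_e$. By (B) and induction, $Y_{\mathrm{In}(e)}$ lies in the span of the messages and the $Z_f$ with $f<e$. Hence it meets $Z_e$ trivially. By (B) and $\dim Y_e\le m$, the projection $Y_{\mathrm{In}(e)}\oplus Z_e\to Z_e$ maps $Y_e$ isomorphically onto $Z_e$. Inductively, $Y_e$ therefore has a basis $y_e=z_e+M_ey_{\mathrm{In}(e)}$. The code with these matrices induces the given model, so it satisfies (1). ∎

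The second lemma is the usual specialization argument [17]. We use (1) to define detection for linear codes over infinite fields.

**Lemma 6.** Suppose a linear β-detecting code over a rational function field $\mathbb F(\tau)$ has coefficients in $\mathbb F[\tau]$. Then it has a β-detecting specialization over every sufficiently large finite extension of $\mathbb F$. If the code is scalar and each variable occurs in only one local function, with degree one, then more than $Q$ elements suffice.

*Proof.* For each sink $t$ and each $F$ with $|F|=\beta$, form the matrix of the equations $y_{E_t}=0$ and $z_e=0$ $(e\notin F)$. Condition (1) says that appending the coordinates of a demanded message as rows does not increase the rank. This remains true under any specialization that preserves the rank of the matrix.

Choose a nonzero minor of maximal size in each of these $Q$ matrices. We need a point at which their product is nonzero, and every large enough extension has one. In the special case, each variable occurs in only one row, so the product has degree at most $Q$ in each variable. ∎

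## 4. Proof of Theorem 1

Lemma 5 gives (a) ⇔ (b), and (b) ⇒ (c) is immediate.

### (c) ⇒ (d): an obstruction defeats every code

The error-free map $g$ is linear. Each $g_e$ is determined by $g_{\mathrm{In}(e)}$, and each demanded message is determined by $g_{E_t}$. Hence $g$ is a linear solution.

Suppose it has an obstruction with $|F|\le\beta$. Start with $y=y^*$. For each $w\in W$ in increasing order, add to $y$ the multiple of $y^w$ that makes
$$y_w=f_w(y_{\mathrm{In}(w)}).$$
This step changes no message and no edge before $w$. So it changes neither the inputs of $w$ nor the equations already arranged.

The final run lies in $U$ and has $\varphi(y)=1$. It has no errors in $W$, and it is regular outside $F\cup W$ because regularity is a linear condition. Thus $\mathrm{err}(y)\subseteq F$. But $y_a=0$, while $y_{E_t}=g_{E_t}(x)$ for some $x$ with $x_a=1$. This contradicts weak β-detection.

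### (d) ⇒ (b): a generic linear code fails only at an obstruction

Choose linear forms $M_e$ with $g_e=M_eg_{\mathrm{In}(e)}$. Let $p_{e,1},p_{e,2},\dots$ be a basis of the forms vanishing on $L_{\mathrm{In}(e)}$. These are the parity checks available at the tail of $e$. Introduce independent variables $\tau_{e,i}$ and put $\mathbb K=\mathbb F(\tau)$. Consider the linear code over $\mathbb K$ whose error forms are
$$z_e(y)=y_e-\Big(M_e+\sum_i\tau_{e,i}\,p_{e,i}\Big)y_{\mathrm{In}(e)}.$$
This code and all its specializations have error-free map $g$. By Lemma 6, it suffices to show that it is β-detecting.

Suppose (1) fails for a demand $(t,a)$ and a run $y$. Extend $U$, $\varphi$ and regularity to $\mathbb K$. Call an edge set *bad* if it contains the error set of some vector in $U$ with $\varphi=1$. The vector $(g(y_\mu)-y)/y_a$ shows that some bad set has size at most β.

Choose a bad set $F$ of minimum size and, subject to that, with the largest sum of edge numbers. Let $y^*$ witness that $F$ is bad.

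Vectors in $U$ have zero messages. So a nonzero $u\in U$ has at least one error, and if its first error is at $e$, then $u$ vanishes before $e$ and $u_e=z_e(u)$.

Let $W$ be the set of edges $w\notin F$ for which some nonzero $u\in U$ satisfies
$$\varphi(u)=0,\qquad \mathrm{err}(u)\subseteq F\cup\{w\}. \tag{2}$$

**Step 1: the first error of such a $u$ is at $w$.** For any $f\in F\cap\mathrm{err}(u)$, the vector
$$y^*-\frac{z_f(y^*)}{z_f(u)}\,u$$
shows that $(F\cup\mathrm{err}(u))\setminus\{f\}$ is bad. If $w\notin\mathrm{err}(u)$, such an $f$ exists, contradicting the minimality of $|F|$. If $w\in\mathrm{err}(u)$ and some such $f$ precedes $w$, this contradicts the maximality of the sum.

For each $w\in W$, let $y^w$ be a solution of (2) scaled so that $z_w(y^w)=1$. Conditions 2 and 3 of an obstruction now hold.

**Step 2: regularity.** Let $y$ be $y^*$ or one of the $y^w$, and let $e\notin F\cup W$. Since $z_e(y)=0$, regularity at $e$ follows once we show that $p_{e,i}y_{\mathrm{In}(e)}=0$ for all $i$.

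Apply the formal derivative $\partial=\partial/\partial\tau_{e,i}$ coordinatewise, and put $u=\partial y$. Since $U$ and $\varphi$ are defined over $\mathbb F$ and $\varphi(y)$ is constant, we have $u\in U$ and $\varphi(u)=0$. The product rule gives
$$z_f(u)=\partial\big(z_f(y)\big)\quad(f\ne e),\qquad z_e(u)=p_{e,i}\,y_{\mathrm{In}(e)}.$$
For $f\notin F$, the value $z_f(y)$ is 0 or 1. Hence $\mathrm{err}(u)\subseteq F\cup\{e\}$. As $e\notin W$, this forces $u=0$, and therefore $p_{e,i}y_{\mathrm{In}(e)}=0$.

**Step 3: descent.** We have found an obstruction over $\mathbb K$. With $F$ and $W$ fixed, its defining conditions are linear equations with coefficients in $\mathbb F$. They are solvable over $\mathbb K$, so they are solvable over $\mathbb F$. This contradicts (d). ∎

## 5. Proof of Theorem 2(1)

Choose matrices $M_e$ with $g_e=M_eg_{\mathrm{In}(e)}$, and matrices $H_e$ with kernel $L_{\mathrm{In}(e)}$. Let each edge carry a pair $(y_e,s_e)$ of dimensions $m$ and $\beta m$, with local rules
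$$y_e=M_ey_{\mathrm{In}(e)},\qquad s_e=\sum_{d\in\mathrm{In}(e)\cap E}\lambda_{de}s_d+A_e\sigma_e,\qquad\text{where }\sigma_e=H_ey_{\mathrm{In}(e)}.$$
The scalars $\lambda_{de}$ and all entries of the matrices $A_e$ are independent variables. By Lemmas 5 and 6, it suffices to prove (1) for this code. Suppose a run with errors in $F$, where $|F|\le\beta$, vanishes on $E_t$ and has $y_a\neq 0$.

**A cut close to the sink.** Say that an edge set $D$ *blocks* $F$ if every path to $t$ that starts with an edge of $F$ uses an edge of $D$. Let $P(D)$ be the set of first edges of paths to $t$ that avoid $D$. Choose $D$ blocking $F$ with $|D|$ minimum and, subject to that, with $P=P(D)$ smallest.

Since $F$ blocks itself, $|D|\le\beta$. Also $P\cap F=\emptyset$. Every edge in $E_t$, or in $\mathrm{In}(e)$ for some $e\in P$, lies in $P\cup D$.

For each $e\in P$, there are edge-disjoint paths to $t$ starting with the $|D|+1$ edges of $D\cup\{e\}$. Otherwise Menger's theorem gives a set $D'$ with $|D'|\le|D|$ that blocks $D\cup\{e\}$. Then $D'$ blocks $F$ and $P(D')\subseteq P\setminus\{e\}$, a contradiction.

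**The syndromes beyond the cut vanish.** Since $P$ contains no errors, expanding the local rules gives
$$0=s_{E_t}=\sum_{f\in D}b_f\otimes s_f+\sum_{e\in P}b_e\otimes A_e\sigma_e .$$
Here $b_e\in\mathbb F[\lambda]^{E_t}$ records, for each edge of $E_t$, the total λ-weight of the paths from $e$ to that edge whose edges after the first lie in $P$.

Fix $e\in P$. Set $\lambda=1$ along the disjoint paths above and $\lambda=0$ elsewhere. This turns the vectors $b_f$, $f\in D\cup\{e\}$, into distinct unit vectors. Hence, before specialization, $b_e$ is not in the span of the $b_f$ with $f\in D$.

Over the infinite field $\overline{\mathbb F}(\lambda)$, there is therefore a linear form $\theta$ that vanishes on every $b_f$ $(f\in D)$ and on no $b_e$ $(e\in P)$. Applying it gives
$$\sum_{e\in P}\theta(b_e)A_e\sigma_e=0.$$
The vector $\sigma=(\sigma_e)_{e\in P}$ is a linear function, defined over $\mathbb F$, of the errors $y_f-M_fy_{\mathrm{In}(f)}$ with $f\in F$. So it lies in a space of dimension at most $\beta m$ defined over $\mathbb F$. The block matrix $(\theta(b_e)A_e)_{e\in P}$ has $\beta m$ rows and algebraically independent entries, so it is injective on that space. Thus $\sigma=0$.

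**An attack on the original code.** We now know that $y$ is regular at every edge of $P$, with $y_{E_t}=0$ and $y_a\neq0$. The equations involved are defined over $\mathbb F$, so some $y$ over $\mathbb F$ has the same properties. Keep its coordinates in $\mu\cup P\cup D$, and recompute all other edges in order using the original functions $f_e$. The inputs of edges in $P$ do not change. The resulting run has all its errors in $D$ and is confusable with $g(0)$, a contradiction. ∎

## 6. Gate networks and the proof of Theorem 2(2)

All our examples use the following construction, for a given $\beta\ge1$. Each message has its own source node. A *gate of width* $w$ consists of two new nodes joined by $w$ parallel edges. Its value is the tuple received on those edges.

A gate or sink may *read* messages and earlier gates. To read a message, it receives $2\beta+1$ parallel edges from the source. To read a gate of width $w$, it receives $w(2\beta+1)$ parallel edges from the second node of that gate. A gate receives these edges at its first node. We call them *links*, and there are no other edges.

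In our codes, links carry repeated copies and are decoded by majority. Reading is then exact in the presence of at most β errors.

For upper bounds on codes, we consider only runs without link errors. What a gate sends, or a sink sees, is then a function of what it reads. This function is linear if the code is.

For upper bounds on models, we contract the errors $z_e$ of all links. Condition (B) then gives three facts:

- A gate lies in the closure of what it reads and its own errors.
- Its errors lie in the closure of what it reads and the gate itself.
- The edges entering a sink lie in the closure of what the sink reads.

*Proof of Theorem 2(2).* Take messages $x_0,\dots,x_k$ and the following gates:

- $S_a$, of width β, reads $x_a$, for $0\le a\le k$.
- $V$, of width 1, reads all messages and $S_1,\dots,S_k$.
- $R$, of width 1, reads $V$ and $x_1,\dots,x_k$.

Sink $t_a$ demands $x_a$. It reads $S_0$ and $V$ if $a=0$, and $S_a$ and $R$ otherwise.

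Here is an $(\ell,\ell+1)$ code over a field with more than $k$ elements. Label $1,\dots,k$ by distinct nonzero field elements. Every edge of $S_a$ sends $x_a$. The gate $V$ sends $x_0$ and the label of the least $a\ge1$ for which the first edge of $S_a$ is wrong, using label 0 if there is none. On receiving the label of $a$, the gate $R$ sends that label and $x_a$. Otherwise it sends zero.

This code is linear at rest. Suppose $t_a$ is told a set $F$ of β edges containing the errors. If an edge of $S_a$ lies outside $F$, the sink reads $x_a$ there. Otherwise $F=S_a$, and there are no other errors. If $a=0$, the sink uses $V$. If $a\geq1$, either $R$ supplies $x_a$ or the first edge of $S_a$ is correct, and the label tells the sink which.

Now take any linear β-detecting $(\ell,m)$ code. Omitting terms in $x_1,\dots,x_k$, write
$$V=Bx_0+\sum_{a\ge1}B_aS_a+\cdots,\qquad R=GV+\cdots.$$
The matrix $B$ has rank $\ell$. Otherwise, choose a nonzero $x_0\in\ker B$, set the other messages to zero, and overwrite $S_0$ by zero. This violates (1) at $t_0$.

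For $a\ge1$, there are matrices $C_a,D_a$ such that $x_a=C_aS_a+D_aR$ on all runs with errors only in $S_a$. In these runs the messages and $S_a$ vary freely. Comparing coefficients of $x_0$ and of $S_a$ gives
$$D_aGB=0,\qquad C_a=-D_aGB_a.$$
Hence $\operatorname{rank}C_a\le\operatorname{rank}(D_aG)\le m-\ell$.

In error-free runs, $D_aR=x_a-C_aS_a$ is thus a linear function of $x_a$ alone, of rank at least $2\ell-m$. All $k$ of these functions are determined by $R$. So $k(2\ell-m)\le m$, as required. ∎

## 7. Proof of Theorem 3

The code checks a sum using norms and inner products. This idea goes back to Behrend [18] and to Chandra, Furst and Lipton [19], and is related to polytope codes [12].

### The network

Number the parallel classes of lines in the affine plane $\mathbb F_k^2$ by $0,\dots,k$. The messages are $x_{i,u,j}$, where $1\le i,j\le k$ and $u\in\mathbb F_k^2$. Call $X_{i,u}=(x_{i,u,1},\dots,x_{i,u,k})$ a *row*.

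| Gate | Width | Reads |
|---|---|---|
| $S_{i,u}$ | β | $X_{i,u}$ |
| $V_{i,\Lambda}$, for a line Λ of class 0 | 1 | $X_{i,u}$ for $u\in\Lambda$ |
| $V_{i,\Lambda}$, for a line Λ of class $j\ge1$ | 1 | $S_{i,u}$ and $x_{i,u,j}$ for $u\in\Lambda$ |
| $R_{u,j}$ | 1 | $x_{i,u,j}$, $S_{i,u}$ and $V_{i,\Lambda}$, for all $i$ and all $\Lambda\ni u$ |

Each message $x_{i,u,j}$ has one sink. It reads $S_{i,u}$, $R_{u,j}$, the gates $V_{i,\Lambda}$ with $\Lambda\ni u$, and the other messages in $X_{i,u}$.

### A scalar code

Use the alphabet $\Sigma=\{0,\dots,2^d-1\}^d$, whose symbols hold $d^2$ bits. For each row, write the integer vector sum as
$$\sum_jx_{i,u,j}=s_{i,u}+2^dc_{i,u},\qquad s_{i,u}\in\Sigma,\quad c_{i,u}\in\{0,\dots,k-1\}^d.$$
Every edge of $S_{i,u}$ sends $s_{i,u}$. Let $w_{i,u}$ be the symbol received on its first edge.

For each $u\in\Lambda$, the gate $V_{i,\Lambda}$ sends $\langle w_{i,u},x_{i,u,j}\rangle$ if Λ has class $j\ge1$. It sends $\|s_{i,u}\|^2$ and $c_{i,u}$ if Λ has class 0. This takes at most
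$$k\big(2d+\lceil\log_2d\rceil+d\lceil\log_2k\rceil\big)$$
bits, which fits in one symbol when $d$ is large.

Dropping the indices $i,u$, we have
$$\|w-s\|^2=\|w\|^2-2\sum_j\langle w,x_j\rangle+2^{d+1}\langle w,c\rangle+\|s\|^2.$$
So anyone reading $S_{i,u}$ and the gates $V_{i,\Lambda}$ with $\Lambda\ni u$ can test whether $w_{i,u}=s_{i,u}$, provided those $V$ gates have no errors. The gate $R_{u,j}$ sends $x_{i,u,j}$ for the least $i$ whose test fails, and sends zero if none fails.

Suppose the sink of $x_{i,u,j}$ is told a set $F$ of β edges containing the errors. If some edge of $S_{i,u}$ is outside $F$, the sink knows $s_{i,u}$ and subtracts the other messages modulo $2^d$. Otherwise $F=S_{i,u}$ and there are no other errors. The sink then performs the test. If it passes, the sink again knows $s_{i,u}$. If it fails, it is the only failing test, and $R_{u,j}$ supplies the message. Hence the code is β-detecting.

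### The bound for all models

Take an $(\ell,m,\beta)$-model. Let $h_0$ be obtained by contracting all errors, and let $I_0$ be its mutual information. Let $\mathcal G$ be the set of all gates.

Fix $x=x_{i,u,j}$, and put $X=X_{i,u}$ and $S=S_{i,u}$. Let $\Lambda_r$ be the line of class $r$ through $u$, and put $V_r=V_{i,\Lambda_r}$. We claim that
$$h_0(x\mid\mathcal G)\le I_0(X;V_0). \tag{3}$$

To prove this, contract all errors except those of $S$. Write $h$, $I$ and $\mathrm{cl}$ for the resulting polymatroid. Every gate other than $S$ now lies in the closure of what it reads.

The messages together with $S$ span the errors of $S$, so they have rank at least $n\ell+\beta m$. Since $h(S)\le\beta m$, the individual messages and $S$ are jointly independent.

The sets $\Lambda_r\setminus\{u\}$ are pairwise disjoint. Partition the messages as follows:

- $A$ consists of $X\setminus\{x\}$ and the rows $X_{i,v}$ with $v\in\Lambda_r\setminus\{u\}$ for some $r\notin\{0,j\}$.
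- $N$ consists of the rows $X_{i,v}$ with $v\in\Lambda_0\setminus\{u\}$.
- $B$ consists of all remaining messages.

Thus $B$ contains $x$, the rows $X_{i,v}$ with $v\in\Lambda_j\setminus\{u\}$, and all messages whose first index is not $i$. Put
$$V_A=(V_r)_{r\notin\{0,j\}},\qquad D=(S,V_0,V_A),\qquad Y=(V_j,R_{u,j}).$$
The table gives
$$V_A\subseteq\mathrm{cl}(A,S),\qquad V_0\in\mathrm{cl}(X,N),\qquad (x,Y)\subseteq\mathrm{cl}(B,D).$$
Condition (C), with $F=S$, gives $x\in\mathrm{cl}(A,D,Y)$. Using only the chain rule and submodularity, we obtain
$$
\begin{aligned}
h(x\mid D,Y)&=I(x;A\mid D,Y)\le I(x,Y;A\mid D)\le I(B;A\mid D)\\
&\le I(B;A,D)=I(B;A,S,V_0)=I(B;V_0\mid A,S)\\
&\le I(A,B,S;V_0)=I(X;V_0).
\end{aligned}
$$
The second line uses the independence of $B$ and $(A,S)$. The last equality holds because $V_0\in\mathrm{cl}(X,N)$, and $(X,N)$ is independent of $S$ together with the messages in $(A\cup B)\setminus X$.

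Now also contract the errors of $S$. This cannot increase $h(x\mid D,Y)$. It does not change $I(X;V_0)$, since $X$ and $V_0$ lie in the closure of the messages, which are independent of those errors. As $D$ and $Y$ consist of gates, (3) follows.

Rows are independent under $h_0$. So for each $i$ and each line Λ of class 0,
$$\sum_{u\in\Lambda}I_0(X_{i,u};V_{i,\Lambda})\le h_0(V_{i,\Lambda})\le m.$$
There are $k^2$ such pairs $(i,\Lambda)$, and each row has $k$ messages. Summing (3) over all messages therefore gives at most $k^3m$. The gates have $(\beta+2)k^3+k^2$ edges in total. Hence
$$k^4\ell\le h_0(\mathcal G)+\sum_xh_0(x\mid\mathcal G)\le(\beta+4)k^3m. \qquad ∎$$

## 8. Proof of Theorem 4

### The network and its code

Use the gate construction with $\beta=2\alpha$. Take messages $x_1,\dots,x_n$ and put $c=\lceil n/2\rceil$. The gates are:

- $S_a$, of width $2\alpha$, reads $x_a$.
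- $V$, of width 1, reads all the $S_a$.
- $R_C$, of width 1, reads $V$ and $x_C$, for each $c$-element set $C\subseteq\{1,\dots,n\}$.

For each such $C$ and each $a\in C$, a sink reads $S_a$ and $R_C$ and demands $x_a$.

The code uses an alarm, in the spirit of [11, 13]. Work over a field with more than $n$ elements, and label the messages by distinct nonzero elements. Every edge of $S_a$ sends $x_a$. Call $a$ *ambiguous* if no value is received on more than α edges of $S_a$.

The gate $V$ sends the label of the least ambiguous index, or zero if there is none. The gate $R_C$ sends $x_a$ if it receives the label of some $a\in C$, and sends zero otherwise. This code is linear at rest.

Suppose there are at most α errors. A value received on more than α edges of $S_a$ is correct. If there is no such value, then $S_a$ contains α errors, so there are none elsewhere. In that case $a$ is the only ambiguous index, and $R_C=x_a$. Hence the code is α-correcting.

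### The bound for all 2α-detecting codes

Take any 2α-detecting $(\ell,m)$ code over an alphabet of size $q$, and use logarithms to base $q$. Let $X_1,\dots,X_n$ be independent uniform messages. Write $S_a(x_a)$, $V(x)$ and $R_C(x)$ for the error-free gate values, and let $V$ and $R_C$ denote the corresponding random variables. We claim that, for $a\in C$,
$$H(X_a\mid R_C)\le I(X_a;V\mid X_{C\setminus a}). \tag{4}$$

Since $S_a$ has $2\alpha$ edges, some function Δ recovers $x_a$ from the values of $S_a$ and $R_C$ in every run with errors only in $S_a$. Extend Δ arbitrarily to all inputs. For a message vector $x$, define
$$\Xi(x)=\{x'_a:\ x'_{C\setminus a}=x_{C\setminus a},\ V(x')=V(x)\}.$$

Let $\xi\in\Xi(x)$, with witness $x'$. Use the messages $x'$, except that message $a$ is $x_a$, and overwrite $S_a$ by $S_a(\xi)$. The gate $V$ sees the same inputs as in the error-free run for $x'$, so it sends $V(x)$. The gate $R_C$ sees $V(x)$ and $x_C$, so it sends $R_C(x)$. Therefore
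$$\Delta\big(S_a(\xi),R_C(x)\big)=x_a\qquad\text{for all }\xi\in\Xi(x).$$

For each $r$, define a probability distribution on the values of message $a$ by
$$\pi(\eta\mid r)=q^{-\ell}\,\big|\{\xi:\Delta(S_a(\xi),r)=\eta\}\big|.$$
We have shown that $\pi(x_a\mid R_C(x))\ge q^{-\ell}|\Xi(x)|$. Also, $\Xi(x)$ is the support of $X_a$ conditional on $X_{C\setminus a}=x_{C\setminus a}$ and $V=V(x)$. Gibbs' inequality now gives
$$H(X_a\mid R_C)\le\mathbb E\big[-\log\pi(X_a\mid R_C)\big]\le\ell-\mathbb E\log|\Xi(X)|\le\ell-H(X_a\mid X_{C\setminus a},V).$$
This is (4).

By independence, $\sum_{a\in C}I(X_a;R_C)\le H(R_C)\le m$. Combining this with (4),
$$c\ell\le m+\sum_{a\in C}I(X_a;V\mid X_{C\setminus a}). \tag{5}$$

Let $\iota_s$ be the average of $I(X_a;V\mid X_J)$ over all $J$ with $|J|=s$ and all $a\notin J$. By independence, $\iota_s$ is nondecreasing in $s$. Averaging the chain rule over all orders of the messages gives
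$$\sum_{s=0}^{n-1}\iota_s=I(X;V)\le m.$$
Hence $\iota_{c-1}\le m/(n-c+1)$. Averaging (5) over $C$ yields
$$\frac\ell m\le\frac1c+\frac1{n-c+1}<\frac4n.$$
This proves part 1.

### The matching upper bound on the gap

We use two results of Yeung and Cai [6]. Consider a single-source network in which the smallest source-to-sink cut has size λ.

- Every α-correcting code with edge alphabet of size $q$, linear or not, carries at most $q^{\max(0,\lambda-2\alpha)}$ message values.
- If $\lambda>2\alpha$, a linear α-correcting multicast code of dimension $\lambda-2\alpha$ exists over every sufficiently large field.

Suppose our network has an α-correcting code of rate $\rho>0$. Let λ be the smallest cut size between the source of $a$ and $t$, over all demands $(t,a)$. Take a demand attaining λ and fix all other messages. The first result gives $\rho\le\lambda-2\alpha$.

By the second result, each message separately has a linear α-correcting multicast code of dimension $\lambda-2\alpha$, over a common field. Run these codes side by side, giving each one a coordinate on every edge. The result is a linear α-correcting $(\lambda-2\alpha,n)$ code. Its rate is at least $\rho/n$. ∎

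**Remark.** The network in part 1 has exponentially many sinks. For a small multiple-unicast example, take $n=k^2$ and let $C$ range over a partition into $k$ blocks of size $k$. This network has $O(\alpha n)$ edges, and the same code works. Some block has $I(X_C;V)\le m/k$, and this bounds each term of the sum in (5). Hence every 2α-detecting code on it has rate at most $2/\sqrt n$.
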